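\documentclass[10pt,leqno]{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\begin{document}

\title[Square roots on $L^p$ without kernel estimates]{A short proof of the
$L^p$ square root theorem for real divergence form operators with mixed
boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

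\begin{abstract}
We give a short proof of a theorem of Auscher, Badr, Haller-Dintelmann and
Rehberg: for real elliptic coefficients $\mu$ and mixed boundary conditions,
$(-\nabla\cdot\mu\nabla+1)^{1/2}$ is an isomorphism from $W^{1,p}_D(\Omega)$
onto $L^p(\Omega)$ for all $p\in{]1,2[}$ as soon as it is one for $p=2$. The
hypotheses are those of the original theorem. Both estimates are derived from
the accretivity of the square root in $L^1$. No Whitney cubes, no kernel or
off-diagonal bounds and no $H^\infty$-calculus are used.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to prove, by elementary means, that the square root
$\Lambda$ of $-\nabla\cdot\mu\nabla+1$ satisfies
\begin{equation}\label{e-goal}
 c\,\|f\|_{W^{1,p}}\le\|\Lambda f\|_{L^p}\le C\,\|f\|_{W^{1,p}},
 \qquad f\in W^{1,p}_D(\Omega),\quad 1<p<2,
\end{equation}
and maps onto $L^p(\Omega)$, given that this is true for $p=2$. Here $\mu$ is
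real, bounded and elliptic, but need not be symmetric. The domain
$\Omega\subseteq\R^d$ is bounded, the Dirichlet part $D$ of its boundary is
Ahlfors-David regular, and bi-Lipschitz charts exist around the closure of the
remaining part. This is the main result of Auscher, Badr, Haller-Dintelmann and
Rehberg \cite[Thm.~5.1]{ABHR}.

The case $p=2$ is Kato's square root problem, solved on $\R^d$ in \cite{AHLMT};
for mixed boundary conditions see \cite{BEH} and the references there. For
$p\ne2$, strongly Lipschitz domains with pure boundary conditions were treated
in \cite{AT}. The difficult half of \eqref{e-goal} is the upper bound. Its
proof in \cite{ABHR} follows Auscher's method \cite{Aus}. One constructs a
Calder\'on-Zygmund decomposition in $W^{1,p}_D$, based on a Hardy inequality
that is taken from the theory of uniformly fat sets. The bad functions are
estimated cube by cube, through off-diagonal bounds and an $\mathcal R$-bounded
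$H^\infty$-calculus on $L^q$, and an interpolation theorem for the spaces
$W^{1,p}_D$ concludes the argument. Egert \cite{Ege} and Bechtel \cite{Bec}
extended this scheme to complex systems, the latter in a more general geometry.

The lower bound is a Riesz transform estimate, which \cite{ABHR} quotes from
\cite[Thm.~7.26]{Ouh05}, where it rests on Gaussian bounds. Recently Ouyang,
Spector and Stockdale \cite{OSS} found that such estimates follow from an
obstacle problem. Their method was carried over to self-adjoint sub-Markovian
generators by Chen, Jiang, Li and Li \cite{CJLL}, and to elliptic operators by
Ouhabaz \cite{Ouh26}. We use it for the lower bound and claim no originality
for that half. We only arrange it so that it takes a few lines and needs no
symmetry.

Our contribution is the proof of the upper bound. Since $\mu$ is real, $\Lambda$
is accretive in $L^1$, and this implies
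\begin{equation}\label{e-idea}
 \int_{\{b=0\}}|\Lambda b|\le\int_{\{b\ne0\}}|\Lambda b|
\end{equation}
for every real $b\in W^{1,2}_D$. Thus the nonlocal tail of $\Lambda b$, which
all the machinery above serves to control, is dominated by the local part. The
bad function need not be cut into pieces, so a plain Lipschitz truncation can
replace the Calder\'on-Zygmund decomposition. The local part is then absorbed
into the left hand side. This gives the strong type estimate directly, without
interpolation of Sobolev spaces. To our knowledge, \eqref{e-idea} has not been
used for this purpose before.

The paper is arranged as follows. Sections~\ref{s-not} and \ref{s-sob} contain
the geometric setting and two lemmas on Sobolev spaces. In Section~\ref{s-op} we
define the operator and prove \eqref{e-idea}. The theorem is stated in
Section~\ref{s-main}, where its first half is proved. Sections~\ref{s-hardy} and
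\ref{s-trunc} provide the truncation, Section~\ref{s-proof} completes the proof,
and Section~\ref{s-cons} comments on its scope.

The individual tools are classical. Accretivity in $L^1$, and its proof by
testing with truncations, are familiar from Brezis and Strauss \cite{BS}. The
Lipschitz truncation is that of Acerbi and Fusco \cite{AF}, in the pointwise
form of Haj{\l}asz \cite{Haj96}. Pointwise Hardy inequalities are due to
Haj{\l}asz \cite{Haj99} and to Kinnunen and Martio \cite{KM}. Integration over
the truncation level is a device of Lewis \cite{Lew}, and the idea of preserving
the condition on $D$ by means of Hardy's inequality is taken from \cite{ABHR}. A
Lipschitz truncation is also used by Baudoin, Chen and Chen \cite{BCC} for a
reverse Riesz inequality on metric trees. Apart from textbook results, which we
state where they are needed, everything is proved below. No lemma of \cite{ABHR}
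is invoked.

\section{Notation and general assumptions}\label{s-not}

We write $B(x,r)$ for open balls, $\dd_D(x)$ for the distance from $x$ to $D$,
and $\mathcal H_{d-1}$ for the $(d-1)$-dimensional Hausdorff measure. Further,
$K:={]{-1},1[}^d$ and $K_\pm:=\{x\in K:\pm x_d>0\}$. The geometry is that of
\cite{ABHR}.

\begin{assumption}\label{a-geo}
$\Omega\subseteq\R^d$, $d\ge2$, is a bounded domain and
$D\subseteq\partial\Omega$ is closed.
\begin{enumerate}
\item\label{a-geo-i} Each $x\in\overline{\partial\Omega\setminus D}$ has an open
 neighbourhood $U$ with a bi-Lipschitz bijection $\phi:U\to K$ that sends $x$ to
 $0$, $U\cap\Omega$ onto $K_-$, and $U\cap\partial\Omega$ onto $K\cap\{x_d=0\}$.
\item\label{a-geo-ii} Either $D=\emptyset$, or there are $c_0,c_1,r_0>0$ with
 \[ c_0r^{d-1}\le\mathcal H_{d-1}(D\cap B(z,r))\le c_1r^{d-1},
    \qquad z\in D,\ 0<r\le r_0. \]
\end{enumerate}
\end{assumption}

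Let $\nu$ be the restriction of $\mathcal H_{d-1}$ to $D$. It is finite, as $D$
is compact. Moreover, a ball $B(y,r)$ that contains some $z\in D$ lies in
$B(z,2r)$. Hence, after a change of constants,
\begin{equation}\label{e-AD}
\begin{aligned}
 \nu(B(y,r))&\le Cr^{d-1}&&\text{for } y\in\R^d,\ r>0,\\
 \nu(B(z,r))&\ge c\,r^{d-1}&&\text{for } z\in D,\ 0<r\le\diam\Omega .
\end{aligned}
\end{equation}

Function spaces, norms $\|\cdot\|_p$ and integrals refer to $\Omega$ unless
another set is indicated. The constants $c,C>0$ depend only on $\Omega$, $D$,
the exponents involved and the constants in \eqref{e-kato} below. For $t\in\R$
and $\alpha>0$ we put
\[ T_\alpha(t):=\max\{-\alpha,\min\{t,\alpha\}\}. \]
If $u$ is a real Sobolev function, then $\nabla u=0$ a.e.\ on $\{u=0\}$ and
$\nabla T_\alpha(u)=\mathbf 1_{\{|u|<\alpha\}}\nabla u$, see
\cite[Section~7.4]{GT}.

\section{Sobolev spaces with a partial Dirichlet condition}\label{s-sob}

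For $1<p<\infty$, let $W^{1,p}_D$ be the closure in $W^{1,p}$ of
\[ C^\infty_D:=\{\psi|_\Omega:\psi\in C_0^\infty(\R^d),\
   \supp\psi\cap D=\emptyset\}, \]
and let $W^{-1,p'}_D$ be its antidual, where $1/p+1/p'=1$. Since $\Omega$ is
bounded, the embeddings $L^2\hookrightarrow L^p$ and
$W^{1,2}_D\hookrightarrow W^{1,p}_D$ are continuous and dense for $p\le2$.

\begin{lemma}\label{l-lip}
\begin{enumerate}
\item\label{l-lip-i} If $g:\R^d\to\R$ is Lipschitz and vanishes on $D$, then
 $g|_\Omega\in W^{1,2}_D$.
\item\label{l-lip-ii} If $u\in W^{1,2}_D$ is real and $\eps>0$, then
 $T_\eps(u)\in W^{1,2}_D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $g-T_\eps(g)$ vanishes near $D$. Cutting off far from $\Omega$
and mollifying, we see that its restriction is in $W^{1,2}_D$. As $\eps\to0$,
dominated convergence gives $T_\eps(g)\to0$ in $W^{1,2}(\Omega)$.

(ii) Take real $u_n\in C^\infty_D$ with $u_n\to u$ in $W^{1,2}$. By (i), the
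functions $T_\eps(u_n)$ lie in $W^{1,2}_D$. They are bounded in this Hilbert
space and converge to $T_\eps(u)$ in $L^2$. The claim follows by weak
compactness.
\end{proof}

The charts enter only through the usual extension by reflection.

\begin{lemma}\label{l-ext}
Let $1<p<\infty$. Every real $f\in C^\infty_D$ has a compactly supported
Lipschitz extension $w:\R^d\to\R$ with $w|_D=0$ and
$\|w\|_{W^{1,p}(\R^d)}\le C\|f\|_{W^{1,p}}$.
\end{lemma}

\begin{proof}
Cover $\overline{\partial\Omega\setminus D}$ by finitely many charts
$(U_j,\phi_j)$, $1\le j\le\ell$. Fix real $\chi_j\in C_0^\infty(U_j)$ whose sum
is $1$ near this set, and put $\chi_0:=1-\sum_{j=1}^\ell\chi_j$. With
$\rho(x',x_d):=(x',-|x_d|)$, the map $R_j:=\phi_j^{-1}\circ\rho\circ\phi_j$ is
Lipschitz on $U_j$ and is the identity on $U_j\cap\Omega$. It maps each of the
two sets $\phi_j^{-1}(K_\pm)$ bi-Lipschitz onto $U_j\cap\Omega$, and these two
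sets cover $U_j$ up to a null set.

Write $f=\psi|_\Omega$ with a real $\psi$ as in the definition of $C^\infty_D$,
and set
\[ w:=\mathbf 1_\Omega\,\chi_0\psi+\sum_{j=1}^\ell\chi_j\cdot(\psi\circ R_j). \]
The first term is in $C_0^\infty(\Omega)$, because $\chi_0\psi$ vanishes near
$\partial\Omega$. The other terms, extended by zero, are Lipschitz with compact
support. The norm bound follows by a change of variables. Finally, $w=\psi$ on
$\Omega$, hence on $\overline\Omega\supseteq D$ by continuity.
\end{proof}

\section{The divergence operator: Definition and a sign inequality}\label{s-op}

\begin{assumption}\label{a-coeff}
The function $\mu:\Omega\to\R^{d\times d}$ is measurable and bounded, and there
is $\mu_\bullet>0$ with $\mu(x)\xi\cdot\xi\ge\mu_\bullet|\xi|^2$ for all
$\xi\in\R^d$ and almost all $x\in\Omega$.
\end{assumption}

Let $A_0=-\nabla\cdot\mu\nabla+1$ be the operator in $L^2$ associated with the
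form
\[ (u,v)\mapsto\int\mu\nabla u\cdot\nabla\overline v+u\overline v,
   \qquad u,v\in W^{1,2}_D. \]
It is maximal accretive, and so is its square root $\Lambda:=A_0^{1/2}$
\cite[Ch.~V.3.11]{Kat}. For $\lambda>0$, the resolvents of the two operators are
related by Kato's formula \cite{Kat60}, which reads
\begin{equation}\label{e-res}
 J_\lambda:=\lambda(\lambda+\Lambda)^{-1}
 =\frac2\pi\int_0^\infty\tau^2(\tau^2+A_0)^{-1}\,
  \frac{\lambda\,\dd\tau}{\lambda^2+\tau^2}.
\end{equation}
As for every maximal accretive operator, $J_\lambda\to1$ strongly as
$\lambda\to\infty$. Thus, for $u$ in the domain of $\Lambda$,
\begin{equation}\label{e-yos}
 \lambda(u-J_\lambda u)=J_\lambda\Lambda u\longrightarrow\Lambda u
 \quad\text{in }L^2.
\end{equation}
As in \cite{ABHR}, the $L^2$ result is a hypothesis.

\begin{assumption}\label{a-kato}
The domain of $\Lambda$ is $W^{1,2}_D$, and $\Lambda:W^{1,2}_D\to L^2$ is an
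isomorphism:
\begin{equation}\label{e-kato}
 c\|u\|_{W^{1,2}}\le\|\Lambda u\|_2\le C\|u\|_{W^{1,2}},\qquad u\in W^{1,2}_D.
\end{equation}
\end{assumption}

Since $\mu$ is real, $A_0$ commutes with complex conjugation. By \eqref{e-res}
and \eqref{e-yos}, so do $\Lambda$ and $\Lambda^{-1}$. It therefore suffices to
prove all estimates for real functions.

The next lemma drives both halves of the proof. Note that $\sigma$ may be chosen
freely on the zero set of $u$.

\begin{lemma}\label{l-sign}
Let $u\in W^{1,2}_D$ be real, and let $\sigma:\Omega\to[-1,1]$ be measurable
with $\sigma u=|u|$ a.e. Then
\begin{equation}\label{e-sign}
 \int\sigma\,\Lambda u\ge0.
\end{equation}
In particular,
\begin{equation}\label{e-tail}
 \|\Lambda u\|_1\le2\int_{\{u\ne0\}}|\Lambda u|.
\end{equation}
\end{lemma}

\begin{proof}
For $t>0$ put $v:=t(t+A_0)^{-1}u$. We test the equation $tv+A_0v=tu$ with
$\eps^{-1}T_\eps(v)$, which is admissible by Lemma~\ref{l-lip}. The gradient
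term equals $\eps^{-1}\int_{\{|v|<\eps\}}\mu\nabla v\cdot\nabla v\ge0$. Dropping
it and letting $\eps\to0$, we get $\|v\|_1\le\|u\|_1$. By \eqref{e-res},
$J_\lambda u$ is an average of such functions $v$ with respect to a probability
measure. Hence $\|J_\lambda u\|_1\le\|u\|_1$, and
\[ \int\sigma\,(u-J_\lambda u)\ge\|u\|_1-\|J_\lambda u\|_1\ge0. \]
Multiplying by $\lambda$ and using \eqref{e-yos} gives \eqref{e-sign}.

Now choose $\sigma=\sgn u$ on $\{u\ne0\}$ and $\sigma=-\sgn\Lambda u$ on
$\{u=0\}$. Then \eqref{e-sign} yields
$\int_{\{u=0\}}|\Lambda u|\le\int_{\{u\ne0\}}|\Lambda u|$, which is
\eqref{e-tail}.
\end{proof}

\section{The main result: the square root is an isomorphism}\label{s-main}

\begin{theorem}[{\cite[Thm.~5.1]{ABHR}}]\label{t-main}
Let Assumptions~\ref{a-geo}, \ref{a-coeff} and \ref{a-kato} hold, and let
$p\in{]1,2]}$.
\begin{enumerate}
\item\label{t-i} $A_0^{-1/2}$ extends to a bounded operator $L^p\to W^{1,p}_D$.
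 Its adjoint is bounded from $W^{-1,p'}_D$ to $L^{p'}$.
\item\label{t-ii} $A_0^{1/2}$ extends to a bounded operator $W^{1,p}_D\to L^p$.
 Its adjoint is bounded from $L^{p'}$ to $W^{-1,p'}_D$.
\end{enumerate}
The two extensions are inverse to each other, so that
$A_0^{1/2}:W^{1,p}_D\to L^p$ is a topological isomorphism.
\end{theorem}

The case $p=2$ is Assumption~\ref{a-kato}, and the statements on adjoints follow
by duality. Part \ref{t-i} can be proved at once, by the obstacle method of
\cite{OSS}. We need the basic existence theorem for monotone variational
inequalities \cite[Ch.~III, Thm.~1.4]{KS}: if $\mathcal K$ is a nonempty,
closed, bounded, convex subset of a real Hilbert space $H$, and
$\Phi:\mathcal K\to H$ is continuous with $(\Phi g-\Phi g',g-g')\ge0$ for all
$g,g'\in\mathcal K$, then some $g\in\mathcal K$ satisfies $(\Phi g,g'-g)\ge0$
for all $g'\in\mathcal K$.

\begin{proof}[Proof of Theorem~\ref{t-main}~\ref{t-i}]
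Let $f\in L^2$ be real and $\alpha>0$. Since $\Lambda^{-1}$ is bounded and
accretive, the quoted theorem applies to $\Phi g:=\Lambda^{-1}(g-f)$ on
$\mathcal K:=\{g\in L^2(\Omega;\R):|g|\le\alpha\}$. Let $g$ be a solution and
$u:=\Lambda^{-1}(f-g)\in W^{1,2}_D$. The choice $g'=\alpha\sgn u$ gives
$\int(gu-\alpha|u|)\ge0$. The integrand is nonpositive, so $gu=\alpha|u|$ a.e.
Therefore $|g|=\alpha$ a.e.\ on $\{u\ne0\}$, and \eqref{e-sign} with
$\sigma=g/\alpha$ says that $\int g(f-g)\ge0$. Together,
\begin{equation}\label{e-obst}
 \alpha^2\,|\{u\ne0\}|\le\|g\|_2^2\le\int gf\le\alpha\|f\|_1.
\end{equation}

The sublinear operator $Sf:=|\Lambda^{-1}f|+|\nabla\Lambda^{-1}f|$ is bounded on
$L^2$ by \eqref{e-kato}. As $\Lambda^{-1}f=u+\Lambda^{-1}g$, we have $Sf=Sg$
a.e.\ on $\{u=0\}$. Thus \eqref{e-obst} yields
\[ |\{Sf>\alpha\}|\le|\{u\ne0\}|+\alpha^{-2}\|Sg\|_2^2
   \le C\alpha^{-1}\|f\|_1. \]
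By the Marcinkiewicz theorem \cite[Ch.~I.4]{Ste},
$\|\Lambda^{-1}f\|_{W^{1,p}}\le C\|f\|_p$ for $f\in L^2$ and $1<p<2$. Since
$\Lambda^{-1}f\in W^{1,2}_D\subseteq W^{1,p}_D$, the assertion follows by
density.
\end{proof}

For part \ref{t-ii} we need a Lipschitz truncation that vanishes on $D$. It is
constructed in the next two sections.

\section{A pointwise Hardy inequality}\label{s-hardy}

Let $M$ be the centred Hardy-Littlewood maximal operator on $\R^d$. It is
bounded on $L^q(\R^d)$ for $q>1$ \cite[Ch.~I.1]{Ste}. The following estimates
are known, cf.\ \cite{Haj96,Haj99,KM}. For sets $D$ as in
Assumption~\ref{a-geo} they have a short direct proof.

\begin{lemma}\label{l-hardy}
Let $1<s<\infty$, let $w:\R^d\to\R$ be Lipschitz with $w|_D=0$, and put
$m:=\bigl(M(|\nabla w|^s)\bigr)^{1/s}$. There is a constant $C_0$, independent
of $w$, such that for all $x,y\in\Omega$
\begin{align}
 |w(x)-w(y)|&\le C_0\,|x-y|\,\bigl(m(x)+m(y)\bigr),\label{e-haj}\\
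 |w(x)|&\le C_0\,\dd_D(x)\,m(x)\qquad\text{if }D\ne\emptyset.\label{e-hardy}
\end{align}
\end{lemma}

\begin{proof}
Let $Q$ be a ball of radius $2r$, and let $w_Q$ be the mean of $w$ over $Q$. For
all $z\in Q$,
\begin{equation}\label{e-pot}
 |w(z)-w_Q|\le C\int_Q\frac{|\nabla w(y)|}{|z-y|^{d-1}}\,\dd y\le Cr\,m(z).
\end{equation}
The first inequality is \cite[Lemma~7.16]{GT}. It holds everywhere, since both
sides are continuous in $z$. The second follows by summing over dyadic annuli
around $z$, as $M(|\nabla w|)\le m$. Taking $Q=B(x,2|x-y|)$ we obtain
\eqref{e-haj}.

For \eqref{e-hardy}, let $r:=\dd_D(x)$ and $Q:=B(x,2r)$. In view of
\eqref{e-pot}, it is enough to show that $|w_Q|\le Cr\,m(x)$. Put
$\delta:=1/s'\in{]0,1[}$, so that
\[ 1-d=\frac{\delta+1-d}{s}+\frac{\delta-d}{s'} . \]
For $z\in D\cap Q$ we have $w(z)=0$ and
$\int_Q|z-y|^{\delta-d}\,\dd y\le Cr^\delta$. So \eqref{e-pot} and H\"older's
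inequality give
\[ |w_Q|^s\le Cr^{\delta(s-1)}\int_Q|\nabla w(y)|^s\,|z-y|^{\delta+1-d}\,\dd y. \]
We integrate this over $z\in D\cap Q$ with respect to $\nu$. The ball $Q$
contains a ball of radius $r\le\diam\Omega$ centred in $D$, so
$\nu(Q)\ge cr^{d-1}$ by \eqref{e-AD}. The upper bound in \eqref{e-AD}, summed
over dyadic annuli around $y\in Q$, gives
$\int_Q|z-y|^{\delta+1-d}\,\dd\nu(z)\le Cr^\delta$. Since $\delta s=s-1$, we
arrive at
\[ r^{d-1}|w_Q|^s\le Cr^{s-1}\int_Q|\nabla w|^s\le Cr^{s+d-1}m(x)^s. \qedhere \]
\end{proof}

\section{An adapted Lipschitz truncation}\label{s-trunc}

\begin{lemma}\label{l-trunc}
Let $1<p<\infty$ and let $f\in C^\infty_D$ be real. There is a measurable
function $h\ge0$ on $\Omega$ with $\|h\|_p\le C\|f\|_{W^{1,p}}$ and the
following property. For each $\alpha>0$ there is a real $g\in W^{1,2}_D$ with
\[ g=f\ \text{ on }\{h\le\alpha\}\qquad\text{and}\qquad
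   |g|+|\nabla g|\le3\min\{h,\alpha\}\ \text{ a.e.\ in }\Omega. \]
\end{lemma}

\begin{proof}
Let $w$ be the extension from Lemma~\ref{l-ext}. Apply Lemma~\ref{l-hardy} with
$s:=(1+p)/2$, and set $h:=|f|+|\nabla f|+C_0m$ on $\Omega$. The bound for
$\|h\|_p$ follows from the boundedness of $M$ on $L^{p/s}(\R^d)$.

Let $F:=\{x\in\Omega:h(x)\le\alpha\}\cup D$. If $F$ is empty, take $g=0$.
Otherwise, note that $|w|\le\alpha$ on $F$ and that $w|_F$ is
$2\alpha$-Lipschitz. For two points of $F\cap\Omega$ this is \eqref{e-haj}, for
one point in $F\cap\Omega$ and one in $D$ it follows from \eqref{e-hardy}, and
on $D$ we have $w=0$. Hence the truncated McShane extension
\[ g(x):=T_\alpha\Bigl(\inf_{y\in F}\bigl(w(y)+2\alpha|x-y|\bigr)\Bigr),
   \qquad x\in\R^d, \]
is $2\alpha$-Lipschitz, is bounded by $\alpha$, and equals $w$ on $F$. In
particular it vanishes on $D$, so its restriction lies in $W^{1,2}_D$ by
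Lemma~\ref{l-lip}. We have $|g|+|\nabla g|\le3\alpha$ a.e. On $\{h\le\alpha\}$
we have $g=f$, hence $\nabla g=\nabla f$ and $|g|+|\nabla g|\le h$ a.e.\ there.
\end{proof}

\section{Proof of the main result}\label{s-proof}

Let $1<p<2$, let $f\in C^\infty_D$ be real, and take $h$ from
Lemma~\ref{l-trunc}. Given $\alpha>0$, let $g$ be the corresponding truncation,
$b:=f-g\in W^{1,2}_D$ and $E:=\{h>\alpha\}$. If $|\Lambda f|>2\alpha$ at some
point, then $|\Lambda b|>\alpha$ or $|\Lambda g|>\alpha$ there. Hence
\[ \alpha\,|\{|\Lambda f|>2\alpha\}|
   \le\|\Lambda b\|_1+\frac1\alpha\|\Lambda g\|_2^2. \]
Since $b$ vanishes outside $E$, inequality \eqref{e-tail} and
$2|\Lambda g|\le\alpha+|\Lambda g|^2/\alpha$ give
\[ \|\Lambda b\|_1\le2\int_E|\Lambda f|+2\int_E|\Lambda g|
   \le2\int_E|\Lambda f|+\alpha|E|+\frac1\alpha\|\Lambda g\|_2^2. \]
Both $\alpha^2|E|$ and $\|\Lambda g\|_2^2$ are at most
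$C\int\min\{h,\alpha\}^2$, the latter by \eqref{e-kato} and
Lemma~\ref{l-trunc}. Therefore
\begin{equation}\label{e-dist}
 \alpha\,|\{|\Lambda f|>2\alpha\}|
 \le2\int_{\{h>\alpha\}}|\Lambda f|+\frac C\alpha\int\min\{h,\alpha\}^2 .
\end{equation}
We multiply \eqref{e-dist} by $\alpha^{p-2}$ and integrate over $\alpha>0$. By
Tonelli's theorem,
\[ \frac1{p\,2^p}\|\Lambda f\|_p^p
   \le\frac2{p-1}\int|\Lambda f|\,h^{p-1}
   +C\Bigl(\frac1p+\frac1{2-p}\Bigr)\|h\|_p^p . \]
The left hand side is finite, because $\Lambda f\in L^2\subseteq L^p$. By
Young's inequality, the first term on the right is at most half of the left hand
side plus $C\|h\|_p^p$. Consequently,
\[ \|\Lambda f\|_p\le C\|h\|_p\le C\|f\|_{W^{1,p}} . \]
As $C^\infty_D$ is dense in $W^{1,p}_D$, this proves
Theorem~\ref{t-main}~\ref{t-ii}.

The extension just obtained agrees with $\Lambda$ on $W^{1,2}_D$, since
$C^\infty_D$ is dense in that space as well. So the two compositions of the
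operators in \ref{t-i} and \ref{t-ii} are the identity on $L^2$ and on
$W^{1,2}_D$, respectively. By density they are the identity on $L^p$ and on
$W^{1,p}_D$. This completes the proof of Theorem~\ref{t-main}. \qed

\section{Consequences and comments}\label{s-cons}

In \cite{ABHR} the $L^p$ realization of an operator, for $p<2$, is its closure
in $L^p$. Its domain can now be read off.

\begin{corollary}
Under the assumptions of Theorem~\ref{t-main}, the closure of $A_0^{1/2}$ in
$L^p$, $1<p<2$, exists and has domain $W^{1,p}_D$.
\end{corollary}

\begin{proof}
The extension from Theorem~\ref{t-main} has a bounded inverse on $L^p$, so it is
closed in $L^p$. Its graph norm is equivalent to the $W^{1,p}$-norm, so
$W^{1,2}_D$ is a core.
\end{proof}

\begin{remark}
\begin{enumerate}
\item The proof of Theorem~\ref{t-main}~\ref{t-i} uses neither the charts nor
 the Ahlfors-David condition. In the proof of \ref{t-ii} they serve only to
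 establish Lemma~\ref{l-trunc}, which does not involve the operator.
\item We have kept Assumption~\ref{a-kato} because it is a hypothesis of the
 original theorem. By \cite{BEH} it is now known to follow from
 Assumptions~\ref{a-geo} and \ref{a-coeff}. This was not used above.
\item Lemma~\ref{l-sign} depends on the coefficients being real and the equation
 being scalar. The method therefore does not recover the results of
 \cite{Ege,Bec} on complex systems.
\end{enumerate}
\end{remark}

\end{document}
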